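\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\varepsilon}
\title{\bf Extrapolation by touching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give direct proofs of Lempert's extrapolation theorems, using the curvature hypothesis at a single extremal point. The same device derives the Ohsawa--Takegoshi theorem, with its sharp constant, from H\"ormander's classical estimate.
\end{abstract}

\section{Introduction}

In \cite{L2} Lempert showed that curvature can force a family of norms to be monotone, so that an estimate valid at one end of the family holds throughout. He called this extrapolation. His main results are \cite[Theorems 3.1, 3.2]{L2}, and his application is a sharp extension theorem, \cite[Theorem 4.2]{L2}. We reprove all three, in full generality and under the same numbers. The following special case is typical. (Monotonicity is always meant in the weak sense.)

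\begin{thm}
Let $V$ be a Hilbert space, $S=\{s\in\bC:\re s>\sigma_0\}$, and $h$ a semipositively curved hermitian metric of class $C^2$ on $S\times V\to S$. If the norms $h_s$ depend only on $\re s$ and all dominate a fixed positive multiple of the norm of $V$, then $h_t$ increases with $t\in(\sigma_0,\infty)$.
\end{thm}

The proof in \cite{L2} starts with a strengthening of Saks's criterion for subharmonicity \cite{Sa}, continues with a duality lemma for curvature, and deduces that the dual norms are logarithmically convex. One can skip all three steps. If a function fails to be monotone, an elementary barrier touches its graph somewhere, and a vector that is extremal at the point of contact violates the hypothesis.

In the extension problem much more is saved, because there the contradiction comes from a first derivative, and the curvature of a bundle of Bergman spaces is not needed at all. Here is a special case of Proposition 4.1.

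\begin{thm}
Let $D\subset\bC^m$ be bounded and pseudoconvex, $\psi\in\cO(D)\cap L^2(D)$, and $w:[0,\infty)\to(0,\infty)$ smooth, integrable and log--concave. Then
$$
\min\Big\{t\int_D w(t|x_m|^2)\,|g|^2\ :\ g\in\cO(D),\ g=\psi\text{ where }x_m=0\Big\}
$$
is an increasing function of $t>0$.
\end{thm}

The idea is easiest to see when $w(x)=e^{-x}$. Put $\rho=t|x_m|^2$ and let $g$ be the minimizer. Holomorphic functions in $L^2(e^{-\rho}/\rho)$ vanish where $x_m=0$, so in this space they are all orthogonal to $\rho g$. H\"ormander's estimate for $\rho g$ then reads
$$
\int_D\rho e^{-\rho}|g|^2\le\int_D e^{-\rho}|g|^2 ,
$$
which says precisely that the $t$--derivative of the quantity being minimized is nonnegative at the minimizer. The sharp extension theorem follows from the case when $w$ is close to the indicator function of $[0,1]$, by comparing $t=1$ with $t\to\infty$.

The theorem of Ohsawa and Takegoshi \cite{OT} has several proofs with the sharp constant. Those of B\l ocki and Guan--Zhou \cite{Bl1, GZ} use twisted $\db$ estimates, cut off data, and auxiliary functions that solve a system of differential equations. One can also sharpen a cruder extension theorem, by tensor powers or by Guan's concavity theorem, see \cite{Bl2, G, XZ}, or start from an $L^2$ division theorem, see \cite{LMNZ} and its references. Closest to ours is the proof of Berndtsson and Lempert \cite{BL}, with its simplifications and variants \cite{L2, Ho, NW}. That method needs Berndtsson's theorem on the curvature of direct images \cite{B}, itself proved from H\"ormander's estimate. It also needs a dual formulation of the problem, a dense family of linear forms, and an a priori bound for these forms. Our proof uses none of the ingredients just listed. Its only $L^2$ estimate is H\"ormander's, for smooth strictly plurisubharmonic weights.

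Several ideas below are borrowed. Concentrating the weight near the submanifold, and testing in the limit with one fixed extension, comes from \cite{BL, L2, Ho}. Multiplying a section by a function to carry orthogonality from one weight to another is a device of Berndtsson and Charpentier \cite{BC}, which Chen \cite{C} and B\l ocki \cite{Bl1} applied to minimal solutions of $\db$ equations. Forcing zeros by a nonintegrable weight goes back to Bombieri \cite{Bo}. In section 3 the choice of test sections and of norming vectors is Lempert's \cite{L1, L2}, and barrier arguments are classical. What appears to be new is the first order inequality (4.3) for the minimal extension, and its use in place of convexity.

\section{Background}

We use the definitions of \cite{L2}. Let $E\to S$ be a holomorphic Banach bundle over a finite dimensional complex manifold. A metric on $E$ is a locally uniformly continuous $p:E\to[0,\infty)$ whose restrictions $p_s$ are norms that define the topology of the fibers. The dual and second dual metrics are denoted $p^*,p^{**}$. In a local trivialization, uniform continuity near the zero vector and homogeneity show that $p_s(v)/p_{s_0}(v)\to1$ as $s\to s_0$, uniformly in $v\neq0$. Hence dual norms depend continuously on $s$, and so does the fiberwise operator norm $\|A\|$ of a holomorphic homomorphism between two such bundles.

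For a real function $u$, continuous near $z_0\in\bC$, put
$$
\Lambda u(z_0)=\limsup_{\var\to0}\,\var^{-2}\Big(\int_0^1u(z_0+\var e^{2\pi i\theta})\,d\theta-u(z_0)\Big).
$$
This equals $\partial^2u/\partial z\partial\overline z$ if $u$ is of class $C^2$. Clearly
\begin{equation}
\Lambda u_1(z_0)\le\Lambda u_2(z_0)\quad\text{if $u_1-u_2$ has a local maximum at $z_0$.}
\end{equation}
The Kobayashi curvature of $p$ at $\xi\in T_s^{1,0}S$ and $v\in E_s\setminus\{0\}$ is
\begin{equation}
K^p_\xi(v)=-\inf\Lambda\log p(\varphi\circ\gamma)(0).
\end{equation}
Here $\varphi$ ranges over local holomorphic sections with $\varphi(s)=v$, and $\gamma$ over germs of holomorphic maps $(\bC,0)\to(S,s)$ with $\gamma'(0)=\xi$.

Suppose $E$ is a Hilbert bundle with a hermitian metric $h$ of class $C^2$, norm $|\ |$, Chern connection $\nabla$ and curvature operator $R$. Nonvanishing holomorphic sections satisfy the standard identity
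$$
\partial\db\log|\varphi|\,(\xi,\overline\xi)=-\frac{h(\varphi,R(\xi,\overline\xi)\varphi)}{2|\varphi|^2}
+\frac{|\nabla_\xi\varphi|^2|\varphi|^2-|h(\nabla_\xi\varphi,\varphi)|^2}{2|\varphi|^4}.
$$
The last term is nonnegative, and vanishes at a point where $\nabla\varphi=0$. So the first term on the right is $-K^h_\xi(\varphi)$, and
\begin{equation}
\partial\db\log|\varphi|\,(\xi,\overline\xi)\le-K^h_\xi(\varphi)+|\nabla_\xi\varphi|^2/|\varphi|^2.
\end{equation}

Finally, let $K_D$ be the canonical bundle of an $m$ dimensional complex manifold $D$. For a section $g$ of $K_D$ we write $|g|^2$ for the nonnegative form $i^{m^2}g\wedge\overline g$. We will use H\"ormander's estimate \cite{H} in the following form; for manifolds see \cite[Th\'eor\`eme 4.1]{D}.

\begin{thm}
Let $D$ be Stein, $\Phi\in C^\infty(D)$ strictly plurisubharmonic, and $g\in\cO(K_D)$. Suppose smooth real functions $u$ and $M$ satisfy $i\partial u\wedge\db u\le M\,i\partial\db\Phi$. Then there is a $\varphi\in\cO(K_D)$ such that
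$$
\int_D|ug-\varphi|^2e^{-\Phi}\le\int_DM|g|^2e^{-\Phi}.
$$
\end{thm}

This is the usual estimate for the equation $\db(ug-\varphi)=\db u\wedge g$. The assumption on $u$ says that $|\db u|^2\le M$ in the K\"ahler metric $i\partial\db\Phi$.

\section{The main results}

\begin{thm}
(i) Let $E\to S$ be a holomorphic Hilbert bundle with a hermitian metric $h$ of class $C^2$, let $F\to S$ be a holomorphic Banach bundle with a metric $p$, and let $A:E\to F$ be a holomorphic homomorphism. Suppose $K^p_\xi(Av)\le K^h_\xi(v)$ whenever $s\in S$, $\xi\in T^{1,0}_sS$, $v\in E_s$ and $Av\ne0$. Then $\log\|A\|$ is plurisubharmonic.

(ii) If moreover $S=\{s\in\bC:\re s>\sigma_0\}$, and $\|A\|$ is bounded and depends only on $\re s$, then $\|A\|(t)$ decreases with $t\in(\sigma_0,\infty)$.
\end{thm}

\begin{proof}
(i) We can take $S$ open in $\bC^d$. The function $u=\log\|A\|:S\to[-\infty,\infty)$ is continuous. Suppose it is not subharmonic on some complex line, with coordinate $z$ and $\xi=\partial/\partial z$. Then on some closed disc in this line there is a harmonic $H$ such that $u-H$ is negative on the boundary and positive somewhere inside. For small $\delta>0$ the function $u-H+2\delta|z|^2$ has a finite maximum at an interior point $z_0$. Hence $\beta=H-2\delta|z|^2+\delta|z-z_0|^2+\text{const}$ satisfies
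$$
\Lambda\beta=-\delta,\qquad u-\beta\le-\delta|z-z_0|^2,\qquad u(z_0)=\beta(z_0).
$$

Trivialize $E$ holomorphically near $z_0$ so that the connection form vanishes at $z_0$; a change of frame that is affine in $s$ achieves this. The connection form is continuous in operator norm. So by (2.3) there is a small disc $|z-z_0|\le\var$ on which all constant sections $v\ne0$ satisfy $\Lambda\log|v|<-K^h_\xi(v)+\delta$. Choose $v$ so that $\log p(Av)-\log|v|-\beta$ exceeds $-\delta\var^2$ at $z_0$. This function is at most $u-\beta$, hence at most $-\delta\var^2$ on the boundary circle, and so it has an interior maximum. At that point $Av\neq0$, and by (2.2), (2.1)
$$
-K^p_\xi(Av)\le\Lambda\log p(Av)\le\Lambda\log|v|-\delta<-K^h_\xi(v),
$$
contrary to the assumption.

(ii) By (i), $\log\|A\|(t)$ is convex or identically $-\infty$. Being bounded above, it decreases.
\end{proof}

Part (i) is from \cite{L1}, and for bundles of finite rank from \cite{CS}. The gain over \cite{L1} is modest: one comparison replaces two appeals to Saks's theorem. In the next result, which contains Theorem 1.1, one comparison replaces both Lemma 2.1 and Lemma 2.2 of \cite{L2}.

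\begin{thm}
Let $V$ be a Banach space, $S=\{s\in\bC:\re s>\sigma_0\}$, and $p$ a metric on $S\times V\to S$ such that $p_s$ depends only on $\re s$. Suppose that $p^{**}$ has Kobayashi curvature $K^{**}\ge0$, and that $\sup_{t>\sigma_0}p_t^*(l)<\infty$ for all $l$ in a dense set $L\subset V^*$. Then for every $v\in V$ the function $p_t(v)$ increases with $t$. In particular, $p_t(v)\le\lim_{\tau\to\infty}p_\tau(v)$.
\end{thm}

\begin{proof}
Since $p_t(v)=\sup_{0\ne l\in L}|l(v)|/p_t^*(l)$, it suffices to show that $u(t)=\log p^*_t(l)$ decreases when $0\neq l\in L$. Suppose $u(t_0)<u(t_1)$ with $t_0<t_1$. Let $\beta(t)=\delta\log(t-\sigma_0)$, with $\delta>0$ so small that $u-\beta$ is still greater at $t_1$ than at $t_0$. As $u$ is bounded above, $u-\beta$ attains its maximum over $[t_0,\infty)$ at some $c>t_0$. Add a constant to $\beta$ to make this maximum $0$. By the Hahn--Banach theorem there is a $y\in V^{**}$ with $p_c^{**}(y)=1$ and $\langle y,l\rangle=p_c^*(l)$.

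Take any $\varphi,\gamma$ that compete in the definition (2.2) of $K^{**}_{\partial/\partial s}(y)$ at $c$. Near $0$
$$
\log p^{**}(\varphi\circ\gamma)\ge\log|\langle\varphi\circ\gamma,l\rangle|-u(\re\gamma)
\ge\log|\langle\varphi\circ\gamma,l\rangle|-\beta(\re\gamma),
$$
with equalities at $0$. The logarithm on the right is harmonic, so (2.1) gives $\Lambda\log p^{**}(\varphi\circ\gamma)(0)\ge-\beta''(c)/4$. Thus $K^{**}_{\partial/\partial s}(y)\le\beta''(c)/4<0$, a contradiction.
\end{proof}

\section{Application. The sharp extension theorem}

We now apply the method of section 3, though not its theorems, to the extension problem. Let $X$ be an $m$ dimensional Stein manifold and $Y\subset X$ a complex submanifold of codimension $k\ge1$. Suppose $Y$ is the zero set of a $C^3$ function $r:X\to[0,\infty)$, and $\log r$ is plurisubharmonic. In local coordinates in which $Y$ is given by $x''=0$, $x''\in\bC^k$, we have $r=O(|x''|^2)$. Therefore
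\begin{equation}
r^{-k}\text{ is not integrable in any neighborhood of any point of }Y.
\end{equation}

Fix a relatively compact Stein open set $D\subset X$. Let $\cH$ be the Hilbert space of $g\in\cO(K_D)$ with $\int_D|g|^2<\infty$, and $I\subset\cH$ the closed subspace of sections that vanish at the points of $Y\cap D$. Given a smooth, integrable, log--concave $w:[0,\infty)\to(0,\infty)$, set
$$
Q_t(g)=t\int_Dw(tr^k)\,|g|^2,\qquad t>0,\quad g\in\cH.
$$
Each $Q_t$ is the square of an equivalent Hilbert norm on $\cH$.

\begin{prop}
For any $\psi\in\cH$ the function $\mu(t)=\min\{Q_t(g):g\in\psi+I\}$ increases with $t>0$.
\end{prop}

\begin{proof}
Put
$$
W(x)=\int_x^\infty w,\qquad b(x)=\frac{x\,w(x)}{W(x)},\qquad x\ge0 .
$$
By log--concavity $W(x)/w(x)=\int_0^\infty w(x+y)/w(x)\,dy$ decreases. From this, and by differentiating $bW=xw$, we obtain
\begin{equation}
b'>0,\qquad b'W-bw=w+xw'.
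\end{equation}
Fix $t$ and write $\rho=tr^k$. Let $g$ minimize $Q_t$ on $\psi+I$, so that $g$ is $Q_t$--orthogonal to $I$. We claim that
\begin{equation}
\frac{d}{d\tau}\Big|_{\tau=t}Q_\tau(g)=\int_D\big(w(\rho)+\rho w'(\rho)\big)|g|^2\ge0 .
\end{equation}

This will be Theorem 2.1 with $u=b(\rho)$ and $e^{-\Phi}=W(\rho)/\rho$, once $\rho$ is smoothed. If $\sigma\in C^\infty(X)$ is strictly plurisubharmonic, so is the $C^3$ function $\log(\rho+1/j)+\sigma/j$, $j=1,2,\dots$. Approximating it in the $C^2$ norm on $\overline D$, we obtain smooth strictly plurisubharmonic $G_j$ on $D$ such that $\rho_j=e^{G_j}\to\rho$ uniformly. Let $\Phi_j=G_j-\log W(\rho_j)$, $u_j=b(\rho_j)$ and $M_j=\rho_jb'(\rho_j)>0$. By the chain rule
$$
\partial u_j=M_j\,\partial G_j,\qquad
i\partial\db\Phi_j=(1+u_j)\,i\partial\db G_j+M_j\,i\partial G_j\wedge\db G_j .
$$
Hence $\Phi_j$ is strictly plurisubharmonic and $i\partial u_j\wedge\db u_j\le M_j\,i\partial\db\Phi_j$. Theorem 2.1 provides $\varphi_j\in\cO(K_D)$ with
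$$
\int_D|b(\rho_j)g-\varphi_j|^2\,\frac{W(\rho_j)}{\rho_j}\le\int_Db'(\rho_j)W(\rho_j)\,|g|^2 .
$$
As the $\rho_j$ are uniformly bounded, the $\varphi_j$ are bounded in $\cH$, and a subsequence converges locally uniformly to some $\varphi\in\cH$. Apply Fatou's lemma and expand the square. With $b,b',w,W$ all evaluated at $\rho$, so that $bW/\rho=w$, the result is
\begin{equation}
\int_D\Big(bw\,|g|^2-2w\re\big(i^{m^2}g\wedge\overline\varphi\big)+\frac W\rho|\varphi|^2\Big)\le\int_Db'W\,|g|^2<\infty.
\end{equation}
The first two terms on the left are integrable, hence so is the third, and $\varphi\in I$ by (4.1). But then the second term integrates to $0$, by orthogonality. Dropping the third leaves $\int_D(b'W-bw)|g|^2\ge0$, which by (4.2) is (4.3).

Now $\mu$ is continuous, because $w(\tau r^k)/w(tr^k)\to1$ uniformly on $D$ as $\tau\to t$. Suppose $\mu(t_0)>\mu(t_1)$ with $t_0<t_1$. For small $\delta>0$ the function $\mu(\tau)+\delta\tau$ attains its minimum over $[t_0,t_1]$ at some $t>t_0$. Let $g$ be the minimizer for this $t$. Since $Q_\tau(g)\ge\mu(\tau)$, with equality at $t$, the function $Q_\tau(g)+\delta\tau$ also attains its minimum over $[t_0,t_1]$ at $t$. So the derivative in (4.3) is at most $-\delta$, a contradiction.
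\end{proof}

To state the extension theorem we recall the norm on $Y$ used in \cite{L2}. Assume that along $Y$ the Hessian of $r$ is nondegenerate in directions transverse to $Y$. For a continuous section $f$ of $K_X|Y$, with a continuous extension $\psi$ to $X$,
\begin{equation}
\|f\|_Y^2=\sup_\theta\ \lim_{a\to0+}\frac1a\int_{\{r^k<a\}}\theta|\psi|^2\le\infty,
\end{equation}
the supremum taken over compactly supported continuous $\theta:X\to[0,1]$. Rescaling the coordinates $x''$ by $a^{1/2k}$ shows that the limit exists and does not depend on the choice of $\psi$.

\begin{thm}
Let $X$ be a Stein manifold, and let the complex submanifold $Y\subset X$ be the zero set of a $C^3$ function $r:X\to[0,1]$. Suppose that the critical points of $r$ on $Y$ are transversely nondegenerate, and that $\log r$ is plurisubharmonic. Then every holomorphic section $f$ of $K_X|Y$ has an extension $g\in\cO(K_X)$ with
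$$
\Big|\int_Xg\wedge\overline g\Big|\le\|f\|_Y^2 .
$$
\end{thm}

\begin{proof}
Cartan's Theorem B gives some extension $\psi\in\cO(K_X)$ of $f$, so we can assume $\|f\|_Y<\infty$. Take $D$ as above and $\var>0$. Choose $w=e^{-T\chi}$, where $\chi:[0,\infty)\to[0,\infty)$ is smooth, convex, and vanishes precisely on $[0,1]$, and $T$ is so large that $\int_0^\infty w\le1+\var$. As $r\le1$, we have $Q_1(g)=\int_D|g|^2$ for $g\in\cH$.

Choose $\theta$ as in (4.5), equal to $1$ on $D$, and put $N(a)=\int_{\{r^k<a\}}\theta|\psi|^2$. Then $N(a)/a$ is bounded on $(0,\infty)$, and has a limit $\lambda\le\|f\|_Y^2$ as $a\to0$. Since $w$ decreases to $0$, Fubini's theorem and dominated convergence give, as $t\to\infty$,
$$
Q_t(\psi|D)\le t\int_Xw(tr^k)\,\theta|\psi|^2=\int_0^\infty|w'(x)|\,tN(x/t)\,dx
\longrightarrow\lambda\int_0^\infty x|w'(x)|\,dx=\lambda\int_0^\infty w .
$$
By Proposition 4.1, $\mu(1)\le\mu(t)\le Q_t(\psi|D)$ for $t\ge1$. Hence $f|Y\cap D$ has an extension $g_D\in\cO(K_D)$ with
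$$
\int_D|g_D|^2=\mu(1)\le(1+\var)\|f\|^2_Y .
$$
Let $D$ run through an exhaustion of $X$ while $\var\to0$. By Montel's theorem a subsequence of the $g_D$ converges locally uniformly to an extension $g\in\cO(K_X)$ of $f$, and by Fatou's lemma $\int_X|g|^2\le\|f\|_Y^2$.
\end{proof}

\end{document}
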